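# Permutation Cycles and Recurrence Relations in the Interacting One-Dimensional Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact distribution of permutation cycles in the one-dimensional Bose gas with contact repulsion, at every coupling, temperature, and density. The density of particles in cycles longer than $m$ is an integral over the Yang–Yang rapidity distribution, and its integrand is generated by $m$ steps of a linear recurrence relation. At zero coupling the familiar ideal-gas distribution is recovered. At any positive coupling the distribution decays exponentially and its generating function is meromorphic. The derivation does not use the string hypothesis or an expansion in the coupling.

## I. INTRODUCTION

Ultracold atoms held in narrow tubes realize the one-dimensional Bose gas with contact repulsion, or Lieb–Liniger model [1]. Their measured density profiles follow the exact thermodynamics of Yang and Yang [2,3]. That solution is phrased in terms of rapidities. It says nothing directly about the permutation cycles into which the path integral groups the particles [4], although these cycles are the most vivid expression of Bose statistics.

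For the ideal gas the cycles are well understood. Mullin and Fernández [5] used Landsberg's recurrence relation to find the number of particles in cycles of each length, with the one-dimensional oscillator as their example. They found the condensate spread evenly over all lengths up to the condensate number. They also doubted that recurrence relations could be extended to interacting systems, harmonic forces excepted. Limit theorems for long cycles have since been proved for ideal gases [6] and for a mean-field gas [7].

Less is known when the particles collide. There are bounds and variational formulas [8]. There is a recurrence that sums over permutations inside a simulation [9], but it leaves the path integral to be sampled. A recent canonical recurrence includes the interaction to first order [10]. The exact thermodynamics of the two-component gas [11] contains the density of cycles of length one, but does not separate the longer cycles by length. We know of no exact formula for the whole distribution in a continuum gas with a short-range interaction of finite strength.

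Here we derive such a formula for the Lieb–Liniger gas in the thermodynamic limit. As in other loop models [12], we treat the number of components as a parameter and mark a cycle by adding one component and subtracting another. The new point is that the marked problem can be solved in closed form, by a linear recurrence whose only input is the Yang–Yang solution.

In Sec. II we review the grand canonical treatment and state the result. In Sec. III we show that the cycle densities are analytic in the chemical potential, so that it suffices to find their fugacity series. Sections IV and V obtain that series for a gas of several components, by way of a spin chain. In Sec. VI we extract the cycles, and in Sec. VII we look at special cases.

## II. GRAND CANONICAL TREATMENT

With $\hbar^2/2m=1$ the Hamiltonian is

$$H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0, \tag{1}$$

and we put hard walls at $0$ and $L$. Let $q_l$ be the number of cycles of length $l$ in a permutation $\pi$, and give each such cycle a weight $t_l$:

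$$\mathcal Z_L=\sum_N\frac1{N!}\sum_{\pi}\int d^Nx\,\langle x_\pi|e^{-\beta H}|x\rangle\prod_l t_l^{q_l}. \tag{2}$$

The Bose gas has $t_l=z^l$, with $z=e^{\beta\mu}$. Write $\Pi=\lim L^{-1}\ln\mathcal Z_L$ for $\beta$ times the pressure. The quantities we want are

$$\rho_l=\lim_{L\to\infty}\frac{l\,\overline{q_l}}{L}=l\,t_l\frac{\partial\Pi}{\partial t_l},\qquad T_m=\sum_{l>m}\rho_l . \tag{3}$$

A square-integrable function of $k$ is the sum of two parts,

$$[f]_\pm(k)=\pm\frac1{2\pi i}\int\frac{f(q)\,dq}{q-k\mp i0}, \tag{4}$$

analytic in the upper and lower half planes. By convention both brackets discard constants. A constant plus $[f]_\pm$ will be called a $\pm$ function. We write $f^\uparrow(k)=f(k+ic)$ and $f^\downarrow(k)=f(k-ic)$. Then $Kf=[f]_+^\uparrow+[f]_-^\downarrow$ is convolution with $c/[\pi(c^2+k^2)]$.

With $e(k)=e^{-\beta k^2}$, the Yang–Yang equations for the function $Y(k)$ and the rapidity density $D(k)$ are

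$$Y=z\,e\,\exp\big(K\ln(1+Y)\big),\qquad D=\frac{Y}{1+Y}\Big(\frac1{2\pi}+KD\Big). \tag{5}$$

They have a bounded solution for every $z>0$ [2]. The pressure on a ring is rigorously given by $\int\ln(1+Y)\,dk/2\pi$, and the density is $\rho=\int D\,dk$ [13]. We factor $1+Y=F_+F_-$, where $F_\pm=\exp[\ln(1+Y)]_\pm$.

Our result is the following. Define functions $\varphi_m(k)$ by the recurrence relation

$$\boxed{\;\varphi_0=1,\qquad \varphi_{m+1}=\Bigg[\frac1{F_+}\Big[\frac{Y\varphi_m}{F_-}\Big]_-^{\downarrow}\Bigg]_- .\;} \tag{6}$$

*Then for all $c>0$, $\beta>0$, and real $\mu$, the limits in Eq. (3) exist and*

$$\boxed{\;T_m=\sum_{j=0}^m\int dk\,D(k)\,\varphi_j(k)\,\varphi_{m-j}(k)^*,\qquad m=0,1,2,\dots\;} \tag{7}$$

*The same densities $\rho_l=T_{l-1}-T_l$ hold in the canonical ensemble at density $\rho$.*

The right side of Eq. (7) is analytic in $z$ near $z=0$ and along the positive axis. To see this, regard Eq. (5) as an equation for the bounded function $\ln(Y/ze)$. Its linearization $1-K\,Y/(1+Y)$ is invertible because $\sup|Y/(1+Y)|<1$. This bound gives uniqueness and, by the implicit function theorem, analyticity of $Y$ and $D$. The operations in Eq. (6) are continuous on the Sobolev algebra $H^1$ with constants adjoined, so they preserve analyticity. We next show that the left side is analytic too.

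## III. CLUSTERS OF CYCLES

In the Feynman–Kac form of Eq. (2), a configuration is a set of Brownian legs of duration $\beta$ that join into loops [4]. Loops whose ranges overlap form clusters, and different clusters do not interact. Call a point of $(0,L)$ a *cut* if no leg visits it.

Take $t_l=z^l$. We have $\mathcal Z_{L+L'}\ge\mathcal Z_L\mathcal Z_{L'}$, so $\Pi$ exists and $1\le\mathcal Z_L\le e^{\Pi L}$. It is finite for all $z$, being bounded by the pressure on a ring.

We first bound the sizes of the legs. Comparison with fugacity $3z$ shows that $N\le B_1L$, for a constant $B_1$, except with probability $e^{-L}$. For such $N$, drop the interaction and multiply each leg of diameter $d$ by $e^{\epsilon d^2}$. For small $\epsilon$ the resulting one-leg kernel is bounded by a Gaussian. This ideal gas has finite pressure at some small fugacity $z_0<z$, and returning to $z$ costs at most $(z/z_0)^{B_1L}$. Markov's inequality then gives a constant $B$ such that

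$$\sum_{\rm legs}(1+d^2)\le BL$$

except with probability $2e^{-L}$.

Divide the box into windows of length $b\ge8$. Call a leg *inner* if it stays in one window and has both ends in the middle half of that window. Call a window *good* if at most $N_0$ legs visit it and only inner legs visit its middle quarter.

A leg that visits a middle quarter without being inner has $d\ge b/8$. It meets at most $2+d/b\le136\,d^2/b^2$ windows. The number of bad windows is therefore at most $136BL/b^2+3BL/N_0$. Choosing first $b$ and then $N_0$ large makes at least half the windows good.

Now condition on all the other legs and on the sets of initial and final points of the inner legs. These data decide which windows are good, and they leave different windows independent.

In a good window, pick a point of the middle quarter whose distance from all ends of inner legs is bounded below in terms of $b$ and $N_0$. No other leg crosses this point. The inner legs thus have equally many initial and final points on each side of it, and these can be matched without crossing.

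Free Brownian bridges with this matching stay in the window and avoid the point with probability at least some $p>0$. Their mean interaction, with each other and with the other legs, is at most a constant $C$. This is because a bridge has density $O(t^{-1/2}+(\beta-t)^{-1/2})$ at time $t$. With probability at least $p/2$, then, they make a cut and have interaction at most $2C/p$.

The total weight of all arrangements in the window is at most $N_0!\max(1,(4\pi\beta)^{-N_0/2})$. Hence each good window has a cut with conditional probability bounded below. For some $\delta>0$,

$$\text{Prob}(\text{no cut in any middle quarter})\le Ce^{-\delta L}. \tag{8}$$

Let $\mathcal W$ be the weight of single clusters with a fixed left end, and let $s$ be the length of a cluster. A cluster with $L-2\le s\le L-1$ and left end in $(0,1)$ covers every middle quarter. By Eq. (8), such clusters have weight at most $Ce^{(\Pi-\delta)L}$. Hölder's inequality and the finite pressure at fugacity $3z$ then give, for small $\epsilon>0$,

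$$\int e^{-(\Pi-\epsilon)s+\epsilon N}\,d\mathcal W<\infty . \tag{9}$$

Put $\widehat{\mathcal W}(p)=\int e^{-ps}d\mathcal W$. Summing over sequences of disjoint clusters gives

$$\int_0^\infty e^{-pL}\mathcal Z_L\,dL=\frac1{p-\widehat{\mathcal W}(p)},$$

so that $\Pi=\widehat{\mathcal W}(\Pi)$. By Eq. (9), $\widehat{\mathcal W}$ is analytic near $p=\Pi$, jointly with $\mu$ and with a small change in any $t_l$. Since $1-\widehat{\mathcal W}'>0$, the implicit function theorem makes $\Pi$ analytic in these variables. Convexity in $\ln t_l$ now shows that the limit in Eq. (3) exists:

$$\rho_l=\frac{\int l\,q_l\,e^{-\Pi s}\,d\mathcal W}{1+\int s\,e^{-\Pi s}\,d\mathcal W}.$$

Thus $\rho_l$ is analytic for all real $\mu$, decays exponentially in $l$, and sums to $z\,d\Pi/dz$.

Differentiability of $\Pi$ also makes deviations of $q_l/L$ from its limit exponentially unlikely in $L$. Fixing $N$, with $N/L$ tending to the mean density, costs only a factor $e^{o(L)}$ by the equivalence of ensembles [14]. The canonical $\rho_l$ are therefore the same.

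Finally, the loops repel, and do so only when their ranges overlap. The Mayer series for $\Pi$ consequently converges, uniformly in $L$, when $|t_l|\le z_0^l$ with $z_0$ small [15]. It remains to prove Eq. (7) as an identity between power series in $z$.

## IV. RECURRENCE RELATIONS AND A SPIN CHAIN

A gas of $n$ components with fugacities $z_i$ has $t_l=\sum_iz_i^l$. Put $k=icu$, so that the arrows mean $u\to u\pm1$ and $+$ functions are analytic to the right. Given a function $w$, define power series in $x$ by the recurrence

$$g_x=1+x[wg_x^\downarrow]_-,\qquad h_x=g_x-xwg_x^\downarrow . \tag{10}$$

Then $g_x$ is a $-$ function and $h_x$ is a $+$ function. We fix $w$, order by order in the $z_i$, by

$$\tau(u)=\frac{\det\big[z_i^{\,n-j}h_{z_i}(u+j-1)\big]}{\det\big[z_i^{\,n-j}\big]},\qquad w=\frac{e\,\tau}{\tau^\uparrow}, \tag{11}$$

where $1\le i,j\le n$. In this section and the next we show that, as power series,

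$$\Pi=\sum_iz_i\int\frac{dk}{2\pi}\,wg_{z_i}^\downarrow,\qquad\text{or equivalently}\qquad \tau=1-\frac{\Pi}{cu}+O(u^{-2}). \tag{12}$$

Determinants of this kind are familiar from the theory of transfer matrices [16].

We begin by replacing the Gaussian $e$ with

$$e(u)=\prod_{\eta}\frac{u-\eta}{u-\eta-1}\prod_\theta\frac{u-\theta}{u-\theta+1}. \tag{13}$$

The finitely many numbers $\eta<-n-3$ and $\theta>n+3$ are generic for now. Every coefficient of our series is then rational, and $[f]_+$ and $[f]_-$ collect the poles on the left and right. Let $E_a$ be the elementary symmetric polynomials of the $z_i$, and take the $z_i$ to be generic multiples of a small parameter $\varepsilon$.

Consider the difference operators

$$\mathcal N^\pm f=\sum_{a=0}^n(-1)^a\nu_a^\pm(u)f(u+a),\qquad \nu_0^\pm=1,$$

where $\mathcal N^+$ annihilates the $n$ functions $z_i^{-u}h_{z_i}$ and $\mathcal N^-$ annihilates the $z_i^{-u}g_{z_i}$. By Cramer's rule, $\nu_a^\pm=E_a(1+O(\varepsilon))$ and $\nu_a^\pm(\infty)=E_a$. The $\nu_a^+$ have poles only on the left and the $\nu_a^-$ only on the right. Also $\nu_n^+=E_n\tau/\tau^\uparrow$.

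Define $\sigma_a$ by

$$-\frac{\tau^\uparrow}{\tau}\,\mathcal N^+(f-wf^\downarrow)=\sum_{a=0}^{n+1}(-1)^a\sigma_a(u)f(u+a-1).$$

This operator has $\sigma_0=e$ and $\sigma_{n+1}=E_n$. By Eq. (10) it annihilates the $z_i^{-u}g_{z_i}$. The operator $e(\mathcal N^-f)^\downarrow-(E_n/\nu_n^-)\mathcal N^-f$ has the same properties. Their difference has only $n$ terms and annihilates $n$ independent functions, so it vanishes. Thus

$$\sigma_a=\frac{\tau^\uparrow}{\tau}\big(\nu^+_{a-1}+\nu_a^+\,w(u+a)\big)=e\,\nu_a^-(u-1)+\frac{E_n\nu^-_{a-1}}{\nu_n^-}. \tag{14}$$

Use the first form for ${\rm Re}\,u\ge0$ and the second for ${\rm Re}\,u\le0$. For $1\le a\le n$, the only poles of $\sigma_a$ are simple ones at $\eta+1$ and $\theta-1-a$. Since $e(\eta)=e(\theta)=0$, their residues obey

$$\operatorname*{Res}_{\eta+1}\sigma_a=\frac{\sigma_{a+1}(\eta)}{\sigma_1(\eta)}\operatorname*{Res}_{\eta+1}e,\qquad \operatorname*{Res}_{\theta-1-a}\sigma_a=\frac{\sigma_{a+1}(\theta-1-a)}{\sigma_1(\theta-1)}\operatorname*{Res}_{\theta-1}e . \tag{15}$$

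Moreover, $\sigma_a(\infty)=E_a+E_{a-1}$, $\sigma_a=O(\varepsilon^{a-1})$, and $\sigma_1=1+O(\varepsilon)$. These properties determine the $\sigma_a$ uniquely. Indeed, Eq. (15) expresses the residues of $\varepsilon^{1-a}\sigma_a$ at each order through lower orders.

We now find the same properties in a spin chain. Give it one site $\mathbb C^{n+1}$, with basis labeled $0,\dots,n$, for each $\eta$ and each $\theta$. Take as auxiliary space the antisymmetric part $\Lambda^a$ of $(\mathbb C^{n+1})^{\otimes a}$. Let $P_j$ exchange the $j$th auxiliary factor with a given site, and let $P_j'$ be its transpose on that site. For the two kinds of site put

$$L_a=\frac{u-\eta-\sum_jP_j}{u-\eta-1},\qquad L_a=\frac{u+a-\theta+\sum_jP_j'}{u+a+1-\theta}. \tag{16}$$

Let $\hat\sigma_a(u)$ be the trace over $\Lambda^a$ of ${\rm diag}(1,z_1,\dots,z_n)$ times the ordered product of the $L_a$ along the chain. These are the standard fused transfer matrices, and they commute for all $a$ and $u$ [17]. By inspection they have the required poles, values at infinity, and orders in $\varepsilon$, and $\hat\sigma_{n+1}=E_n$.

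To check Eq. (15), let $\mathsf A$ project $\Lambda^1\otimes\Lambda^a$ onto $\Lambda^{a+1}$. Let $P_{1j}$ exchange two auxiliary factors, so that $P_{1j}\mathsf A=\mathsf AP_{1j}=-\mathsf A$. The identities

$$P_1P_j=P_jP_{1j}=P_{1j}P_1,\qquad P_1'P_j'=P_1'P_{1j}=P_{1j}P_j'$$

give, at every site,

$$\begin{aligned}L_1(u)L_a(u+1)\,\mathsf A&=e_s(u+1)\,L_{a+1}(u)\,\mathsf A,\\ \mathsf A\,L_1(u+a)L_a(u)&=e_s(u+a)\,\mathsf A\,L_{a+1}(u).\end{aligned} \tag{17}$$

Here $e_s$ is that site's factor in Eq. (13).

At $u=\eta$, the residue of the first product at the site $\eta$ is $(a+1)\mathsf AP_1$. The residue of the whole chain then has its range in $\Lambda^{a+1}$, and only that subspace contributes to the trace. Hence $\hat\sigma_1(u)\hat\sigma_a(u+1)-e(u+1)\hat\sigma_{a+1}(u)$ is regular at $u=\eta$, which is the first of Eqs. (15).

At $u=\theta-1-a$, the residue of the second product at the site $\theta$ is $-(a+1)P_1'\mathsf A$. The second of Eqs. (15) follows in the same way. Similar relations are used in Ref. [18].

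Finally we select an eigenvalue. Assign charge $+1$ to an $\eta$ site and $-1$ to a $\theta$ site whenever the site is not in state $0$. At $\varepsilon=0$, each off-diagonal term of $\hat\sigma_1$ moves positive charge toward the start of the chain. So $\hat\sigma_1$ is triangular. Its diagonal entry is $1$ on the vacuum, where all sites are in state $0$. At $u=0$ all its other diagonal entries exceed $1$.

This simple eigenvalue continues analytically in $\varepsilon$, and its eigenvector is common to all the $\hat\sigma_a(u)$. By uniqueness, the eigenvalues are the series (14). In particular,

$$\hat\sigma_1(u)\ \text{ has the eigenvalue }\ \frac{\tau^\uparrow}{\tau}\big(1+\nu_1^+w^\uparrow\big). \tag{18}$$

The coefficients on both sides are continuous in $\eta$ and $\theta$, the brackets being contour integrals around the left or right poles. We may therefore drop the assumption that these numbers are generic.

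## V. FROM THE CHAIN TO THE GAS

Arrange the chain in $2M$ blocks of $J$ sites, with $M\ge2$. Odd blocks have $\theta=\gamma+1,\dots,\gamma+J$, and even blocks have $\eta=-\gamma-J,\dots,-\gamma-1$, in that order. Here $\gamma>n+3$. Replace $z_i$ by $z_i(\gamma/J)^{2M}$. Equations (10) and (11) involve only the products $z_ie$, so as $J\to\infty$ this replaces $e$ by

$$e_M=(1-u^2/\gamma^2)^{-M}=(1+k^2/\alpha^2)^{-M},\qquad\alpha=c\gamma .$$

The states symmetric within each block form an invariant subspace that contains the vacuum. On it, the exchange identities above reduce the product of the $L_1$ over an odd or even block to

$$\frac{u-\gamma-J+1+\sum P'}{u-\gamma+1}\qquad\text{or}\qquad\frac{u+\gamma+J-\sum P}{u+\gamma},$$

where the sums now run over the sites of the block.

Represent the symmetric states by polynomials in $y=(y_1,\dots,y_n)$, with degree operator $\hat n$. Summed over a block, the matrix units $00$, $0i$, $i0$, and $ij$ become $J-\hat n$, $\partial_i$, $y_i(J-\hat n)$, and $y_i\partial_j$. By rescaling the $y$'s we can move one factor ${\rm diag}(1,\gamma/J,\dots,\gamma/J)$ next to each block. After one more rescaling, the block matrices tend to

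$$\frac1{u-\gamma+1}\begin{pmatrix}u-\gamma+1-\hat n&\gamma\,\partial\\ y&-\gamma\end{pmatrix},\qquad \frac1{u+\gamma}\begin{pmatrix}u+\gamma+\hat n&\gamma\,y\\ \partial&\gamma\end{pmatrix}. \tag{19}$$

Matrices of this form occur in the discrete self-trapping chain [19].

The limit may be taken in Eq. (18) order by order. To see this, write $z_i=\epsilon^M\zeta_i$ and rescale so that each bond from an even to an odd block carries one factor $\epsilon$. The part of $\hat\sigma_1$ of order $\epsilon^j$ then raises the total degree by at most $2j$. The part of order zero is triangular, with diagonal entries at $u=0$ that stay away from $1$ off the vacuum. Each order of perturbation theory therefore involves finitely many convergent matrix elements and nonzero denominators.

The eigenvector has equal total degree on odd and even blocks. On such vectors Eq. (19) gives $\hat\sigma_1=1+\mathcal G/(cu^2)+O(u^{-3})$, where

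$$\mathcal G=-\sum_{b=1}^{2M}\Big[\alpha\hat n_b+\frac c2\hat n_b(\hat n_b-1)\Big]+\alpha\sum_{b\ \rm odd}\partial_b\cdot\partial_{b+1}+\alpha\sum_{b\ \rm even}y_b\cdot y_{b+1}. \tag{20}$$

In the term joining block $2M$ to block $1$, component $i$ carries the factor $z_i$. In Eq. (18) we have $w=O(u^{-2M})$. Comparing terms in $u^{-2}$ shows that the eigenvalue of $\mathcal G$ is the expression (12), with $e_M$ in place of $e$.

The operator $\mathcal G$ is the transfer operator, in the space direction, of a discretized path integral. The discretization is a two-way version of the semi-discrete polymer of Ref. [20]. Let a walk step alternately right and left, with step lengths of density $\alpha e^{-\alpha s}$ and $2M$ steps per period. Give closed walks of $l$ periods the weight $t_l/l$. For each pair of steps with the same place $b$ in the period, include a factor $\exp(-c\times\text{length of overlap})$.

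Scan the line from left to right, and let the degree in $y_{b,i}$ count the steps of place $b$ and component $i$ that cover the current point. A local minimum of a walk creates a pair of steps and a local maximum destroys one. The partition function in $(0,L)$ is therefore the constant term of $e^{L\mathcal G}1$. At $\epsilon=0$ all diagonal entries of $\mathcal G$ except that of the vacuum are at most $-\alpha$. The pressure is thus the perturbed vacuum eigenvalue, order by order, and Eq. (12) holds for these walks.

Now put $\alpha^2=M/\beta$ and let $M\to\infty$. Then $e_M\to e$ in $H^1$ and in $L^1$, so each coefficient in Eq. (12) converges to its Gaussian counterpart. By the local central limit theorem, closed walks and their weights converge to those of Brownian loops.

The mean overlap of two steps, integrated over their relative position, is $\alpha^{-2}=2(\beta/2M)$. The sum of overlaps of two legs thus approximates $2\int_0^\beta\delta(\omega-\omega')\,dt$, as Eq. (1) requires. To prove convergence, compare it with the Riemann sum for a smoothed $\delta$. The mean square difference is a double Riemann sum over two times. Its terms converge by the local limit theorem and are dominated by inverse square roots of the time intervals, which are integrable. It therefore vanishes when first $M\to\infty$ and then the smoothing is removed.

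Each Mayer coefficient is an integral of a bounded function of these overlaps over the relative positions of finitely many loops. The integrand vanishes unless the ranges form a connected set, and the ranges have uniformly bounded moments. The Mayer coefficients converge as well, and Eq. (12) is proved for the gas.

## VI. PERMUTATION CYCLES

From now on $e$ is Gaussian. Every coefficient of our series is entire in $k$ and approaches its limit as $O(1/k)$ in horizontal strips. Shifts in either direction are thus allowed, and they commute with the brackets.

For the moment hold $w$ fixed, and write $h^{(j)}$ for the coefficient of $x^j$ in $h_x$. The Cauchy–Binet formula gives

$$\tau=\sum_\lambda \mathsf s_\lambda(z_1,\dots,z_n)\det\big[h^{(\lambda_i-i+j)}(u+j-1)\big],$$

where the $\mathsf s_\lambda$ are Schur functions [21]. So $\tau$ is a series in the power sums $t_l$, with coefficients independent of $n$. Any finite number of the $t_l$ are independent variables when $n$ is large. Equations (11) and (12) therefore hold for arbitrary $t_l$.

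We list the components as subscripts, writing $\bar y$ for a contribution $-y^l$ to $t_l$. Jacobi's determinant identity gives

$$(x-x')\,\tau_{S,x,x'}\,\tau_S^\uparrow=x\,\tau_{S,x}\,\tau^\uparrow_{S,x'}-x'\,\tau_{S,x'}\,\tau^\uparrow_{S,x}. \tag{21}$$

This holds for any list $S$ of ordinary components, and hence for any power sums.

We need $\tilde h_y=\tau_{\bar y}$. Only the one-column Schur functions survive, with values $(-y)^m$. Expanding the determinants along their first rows shows that $\tilde h_y$ is fixed by $\tilde h^{(0)}=1$ and

$$\sum_{j=0}^mh^{(j)}(u+j-1)\,\tilde h^{(m-j)}(u+j)=0,\qquad m\ge1 .$$

The solution is

$$\tilde h_y=1+y[w\tilde h_y^\uparrow]_+ . \tag{22}$$

Indeed, Eq. (22) makes $\tilde g_y=\tilde h_y-yw\tilde h_y^\uparrow$ a $-$ function. Inserting $h^{(j)}=g^{(j)}-wg^{(j-1)\downarrow}$ turns the sum into the same sum with $g,\tilde g$ in place of $h,\tilde h$. The sum is then both a $+$ and a $-$ function and vanishes at infinity, so it is zero.

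With $S=\bar y$ and $x'=y$, Eq. (21) reads

$$x\,\tau_{x\bar y}-y\,\tau_{x\bar y}^\uparrow=(x-y)\,h_x\tilde h_y^\uparrow . \tag{23}$$

Its unique power-series solution is

$$\tau_{x\bar y}=1-(x-y)[f]_+,\qquad f=wg_x^\downarrow\tilde h_y^\uparrow . \tag{24}$$

To verify this, put $Q=g_x^\downarrow\tilde h_y$. Then $Q-yf=g_x^\downarrow\tilde g_y$ is a $-$ function, and $Q^\uparrow-xf=h_x\tilde h_y^\uparrow$. Hence $h_x\tilde h_y^\uparrow=1+y[f]_+^\uparrow-x[f]_+$, as required.

Next apply Eq. (21) to $S=\bar y$ and the pair $z,x$. Using Eq. (23) to remove the unshifted factors, we obtain

$$(z-x)\,\tau_{zx\bar y}=(z-y)\,h_z\tau_{x\bar y}^\uparrow-(x-y)\,h_x\tau_{z\bar y}^\uparrow . \tag{25}$$

We now take $t_l=z^l+x^l-y^l$, and let $\delta$ denote $-y\,\partial/\partial y$ at $y=x$. With $\xi=x/z$, Eq. (3) gives

$$\delta\Pi=\sum_l\rho_l\,\xi^l .$$

At $y=x$ we have the Bose gas, with $\tau=h_z$. Put $F_+=1/h_z$, $F_-=g_z$, and $Y=zwg_z^\downarrow/h_z$. Equations (10) and (11) become $1+Y=F_+F_-$ and $Y=zeF_+^\uparrow F_-^\downarrow$. This is Eq. (5), so our notation agrees with Sec. II. Equation (12) gives $\Pi=\int\ln(1+Y)\,dk/2\pi$.

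Introduce

$$\kappa=\xi-1,\quad r=\frac{g_x}{g_z},\quad s=\frac{h_x}{h_z},\quad \tilde r=\tau_{z\bar x},\quad A=\frac{\xi r^\downarrow-r}{\kappa},\quad\tilde A=h_z\tilde h_x^\uparrow .$$

Equations (10), (24), and (23) then take the form

$$r=s+\kappa YA,\qquad \tilde r=\tilde s+\kappa Y\tilde A,\qquad\kappa\tilde A=\xi\tilde r^\uparrow-\tilde r, \tag{26}$$

where the middle equation defines $\tilde s$. Here $r,\tilde s,A$ are $-$ functions and $s,\tilde r,\tilde A$ are $+$ functions. All six tend to $1$ at infinity.

Let $\lambda$ be $\delta\ln\tau$ at fixed $w$. Equations (24) and (25) give

$$\lambda=\frac\xi\kappa\,(s\tilde r^\uparrow-1)-\big[\xi Yr^\downarrow\tilde A\big]_+^\uparrow .$$

We have $\kappa Yr^\downarrow\tilde A=r^\downarrow\tilde r-r^\downarrow\tilde s$, and $r^\downarrow\tilde s$ is a $-$ function. The last bracket is therefore $(\xi/\kappa)[r\tilde r^\uparrow]_+$, and

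$$\lambda=-[X]_+,\qquad X=\xi YA\,\tilde r^\uparrow . \tag{27}$$

The pressure changes in two ways. The $1/u$ term of $\lambda$ contributes $\int X\,dk/2\pi$ directly. In addition, $w$ changes through Eq. (11), exactly as it would in the one-component gas if $\ln e$ were increased by $\lambda-\lambda^\uparrow$. Linearizing Eq. (5) shows that a change in $\ln e$ changes $\Pi$ by its integral against $D$. Hence

$$\delta\Pi=\int\Big(\frac X{2\pi}+D\,\big([X]_+^\uparrow-[X]_+\big)\Big)dk=\int D\,\Big(\frac XY+[X]_--[X]_-^\downarrow\Big)dk . \tag{28}$$

In the second step we used $1/2\pi=D/Y+D-KD$ and the symmetry of $K$.

The integrand simplifies. Since $\kappa X=\xi(r-s)\tilde r^\uparrow$,

$$[X]_--[X]_-^\downarrow=\frac\xi\kappa\big[r\tilde r^\uparrow-r^\downarrow\tilde r\big]_-=\big[r\tilde A-A\tilde r\big]_- .$$

Equation (26) also gives

$$\frac XY=\kappa A\tilde A+A\tilde r,\qquad[r\tilde A]_-=\kappa[YA\tilde A]_-,\qquad A\tilde r-[A\tilde r]_-=1+\kappa[YA\tilde A]_+ .$$

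Adding these terms, we find

$$\sum_l\rho_l\,\xi^l=\rho+(\xi-1)\int D\,(1+Y)\,A\tilde A\,dk . \tag{29}$$

It remains to identify $A$. From $r=1+\kappa[YA]_-$ we get

$$(1+Y)A=1+[YA]_++\xi[YA]_-^\downarrow . \tag{30}$$

For real $k$, $z$, and $\xi$, the function $\tilde A$ obeys the complex conjugate equation, so $\tilde A=A^*$. Put $\Phi=F_-A$, divide Eq. (30) by $F_+$, and take the $-$ part. The result is

$$\Phi=1+\xi\Bigg[\frac1{F_+}\Big[\frac{Y\Phi}{F_-}\Big]_-^\downarrow\Bigg]_- , \tag{31}$$

which says that $\Phi=\sum_m\xi^m\varphi_m$. Because $(1+Y)A\tilde A=|\Phi|^2$, Eq. (29) becomes

$$\sum_{m\ge0}T_m\,\xi^m=\frac{\rho-\sum_l\rho_l\xi^l}{1-\xi}=\int D\,|\Phi|^2\,dk . \tag{32}$$

This is Eq. (7) as a power series in $z$. Both sides of Eq. (7) are analytic for all real $\mu$, by Secs. II and III, so it holds at every density.

## VII. SPECIAL CASES

Suppose first that $c=0$ and $z<1$. The arrows disappear, $Y=ze/(1-ze)$, and $D=Y/2\pi$. By Eq. (30), $(1-\kappa Y)A$ is a $+$ function. Then $(1-\kappa Y)A\tilde A$ is both a $+$ and a $-$ function, and so equals $1$. It follows that $|\Phi|^2=1/(1-\xi ze)$ and

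$$\rho_l=z^l\int\frac{dk}{2\pi}\,e^{-l\beta k^2}=\frac{z^l}{\sqrt{4\pi\beta l}} .$$

This is the grand canonical formula of Ref. [5], applied to a uniform gas. Its generating function has a branch point.

The situation is different for any $c>0$. The map $f\mapsto[Yf/F_-]_-^\downarrow$ has the kernel $Y(q)/\{2\pi F_-(q)[c+i(k-q)]\}$, which is square integrable. The operator in Eq. (31) is therefore compact. By the Fredholm alternative, the generating function (32) is meromorphic in the whole $\xi$ plane. To any exponential accuracy, $\rho_l$ is a finite sum of exponentials in $l$ multiplied by polynomials.

At low fugacity we may put $F_\pm=1$, $Y=ze$, and $D=ze/2\pi$. To leading order,

$$\rho_l\simeq l\,z^l\int\prod_{j=1}^l\frac{dk_j\,e^{-\beta k_j^2}}{2\pi}\prod_{j=1}^{l-1}\frac1{c+i(k_j-k_{j+1})} . \tag{33}$$

For $l=2$ this is $z^2(8\pi\beta)^{-1/2}e^{\beta c^2/2}\,{\rm erfc}(c\sqrt{\beta/2})$. That is the difference between the Bose and Fermi second-order cluster terms, as it must be.

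At any fugacity, $Y/F_-=F_+-1/F_-$ gives $\varphi_1=-[1/(F_+F_-^\downarrow)]_-$. If $K_{1/2}$ denotes $K$ with $c$ replaced by $c/2$, a shift of contour yields

$$\rho_1=\int D\;K_{1/2}\exp\big(-K_{1/2}\ln(1+Y)\big)\,dk .$$

This agrees with the two-component equations [11], taken to first order in the minority fugacity.

Finally, let $c\to\infty$ at fixed $\beta$ and $\mu$. We have $\int(Y/F_-)\,dk/2\pi=\Pi$, and

$$\Big[\frac1{F_+\,(c+ik)}\Big]_-=\frac1{F_+(ic)\,(c+ik)},\qquad F_+(ic)\to1 .$$

Replacing $c+i(k-q)$ by $c+ik$ in the kernel makes an error of relative order $c^{-1/2}$ in the supremum norm. Induction then gives $\varphi_m\sim(\Pi/c)^m$ for bounded $k$, with a uniform bound of the same order. For each fixed $l$,

$$\rho_l\sim l\,\rho\,(\Pi/c)^{l-1}. \tag{34}$$

To leading order, neighboring particles exchange independently with probability $\Pi/c$. This matches the known exchange energy of strongly repulsive bosons [22].

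## VIII. DISCUSSION

We have reached three conclusions. (a) The cycle distribution of the Lieb–Liniger gas is given exactly by Eqs. (6) and (7), for all couplings, temperatures, and densities. (b) A recurrence relation does survive the interaction. It runs over the cycle length and acts on functions of rapidity, with the other particles entering only through $Y$. (c) The distribution decays exponentially at every density, and any repulsion replaces the branch point of the ideal gas by poles.

The result concerns a uniform gas in the thermodynamic limit at positive temperature. It is not a recurrence for the partition function at finite $N$, and it does not describe the flat distribution that Ref. [5] found in a finite condensate. In a wide trap one would integrate $\rho_l$ over the local chemical potential, but we have not proved that step. We have also not worked out the low-temperature scaling form of Eq. (7).

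Once the Yang–Yang equations are solved, each further cycle length requires only two more Cauchy integrals. The formula can therefore serve as an exact test of how a path-integral simulation samples exchange.
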